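\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\IZFR}{\mathbf{IZF}_R}
\newcommand{\BI}{\mathbf{BI}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\tv}[1]{\llbracket #1 \rrbracket}
\newcommand{\nm}[1]{[#1]}
\newcommand{\forces}{\Vdash}
\newcommand{\sla}{\mathord{\mid}\,}

\title{Bar Induction in place of Collection: \\ the strength of an intuitionistic set theory}
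\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Intuitionistic Zermelo-Fraenkel set theory with Replacement instead of Collection is shown to have the full strength of classical $\ZF$, once it is extended with Bar Induction for spreads over arbitrary sets. The extended theory retains the existence property and is consistent with the failure of Markov's principle.
\end{abstract}

\section{Introduction}

The subject of this paper is the version $\IZFR$ of intuitionistic Zermelo-Fraenkel set theory which is based on Replacement, and its relation to the version $\IZF$ which is based on Collection.

Each of the two has a virtue that one would like a constructive set theory to have. Friedman \cite{friedman73a,friedman78} proved that $\IZF$ is equiconsistent with $\ZF$ and has the same provably recursive functions. Myhill \cite{myhill73} proved that $\IZFR$ has the existence property: whenever it proves that a set with some property exists, it proves this of a definable set. The theories are different, and $\IZF$ does not have the existence property \cite{goodman85,friedmanscedrov85}. Whether $\IZFR$ is as strong as $\ZF$ has been an open problem since the early 1970s. The difficulty is that classical logic is usually recovered by passing to sheaves, and that the verification of Replacement in sheaves uses Collection in the ground.

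We will show that this use of Collection can be traded for Bar Induction. The form we need concerns a tree $T$ of finite sequences from an arbitrary set, in which every node has an immediate extension. It says that a subset $Q$ of $T$ is all of $T$, provided that
\begin{itemize}
\item[-] $Q$ contains a decidable set of nodes which is closed under extension and meets every infinite path through $T$, and
\item[-] $Q$ contains every node all of whose immediate extensions it contains.
\end{itemize}
We call this principle $\BI$. For the tree of all finite sequences of natural numbers it is Brouwer's bar theorem for decidable bars, and in classical set theory it is a form of dependent choice. Our main result is that
\begin{quote}
$\IZFR + \BI$ is equiconsistent with $\ZF$, and proves every theorem of $\ZFC$ of the form $(\forall \alpha \in \N^\N)(\exists n \in \N)\, R(\overline{\alpha}n)$ with $R$ primitive recursive.
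\end{quote}
In particular, its provably recursive functions are those of $\ZFC$. We will also show that $\IZFR + \BI$ has the existence property, so that it combines the virtues of both theories. We do not settle the problem for $\IZFR$ itself: Remark \ref{rule} says what is missing.

The results closest to ours add a principle about double negation. Powell \cite{powell75} interprets $\ZF$ using the axiom that $\{x : \lnot\lnot\, x \in a\}$ is a set for every set $a$ (see also \cite{jeonhanson26}). Recently Carneiro \cite{carneiro26} proved the consistency of $\ZF$ in the Calculus of Inductive Constructions with excluded middle and without choice. He reduces the use of excluded middle to a well-foundedness hypothesis on stable membership, which still implies the double negation of Markov's principle. By contrast, $\BI$ is consistent with the negation of Markov's principle (Appendix A). In spirit our result is nearer to that of Spector \cite{spector62}, who obtained the strength of classical analysis from an extension of the bar theorem to higher types.\footnote{For the relation between Bar Induction and transfinite induction see \cite{howardkreisel66}, and for Bar Induction over arbitrary domains as a dual of choice see \cite{bredeherbelin21}. Note that we assume Bar Induction for all trees as above, and not only for the trees of all finite sequences from a given set.}

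As in the work of van den Berg and Moerdijk on derived rules \cite{bergmoerdijk12}, which was our starting point, we obtain proof-theoretic information by constructing a sheaf model inside the theory under study. The argument has three ingredients. The first is a formal space whose basic opens are $\Sigma^0_1$ statements that are assumed to be false. This is a semantic form of the method of Coquand and Hofmann \cite{coquandhofmann99} (see also \cite{avigad00}). What we add is that its basic opens are closed under countable meets, which turns the absence of descending sequences in the model into a decidable bar in the ground. The second ingredient is taken from Carneiro \cite{carneiro26}: unless some $V_\xi$ is already a model of $\ZF$, each ordinal is approached by smaller ones in a definable way. The third is a closure argument, which uses Replacement to cut the resulting tree down from a class to a set, so that Bar Induction applies to it.

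\section{Intuitionistic set theory}

Except in Section 3 and in the appendices, we reason in $\IZFR$. Results which need $\BI$ are marked as such. We never use Collection, Markov's principle or any form of choice in these arguments.

\subsection{$\IZFR$}

The logic of $\IZFR$ is intuitionistic. Its axioms are Extensionality, Empty set, Pairing, Union and Power set in their usual forms, together with:
\begin{description}
\item[Infinity:] there is a set $\N$ whose elements are precisely $\emptyset$ and the sets $z \cup \{z\}$ with $z \in \N$.
\item[Separation:] $\{x \in a : \varphi(x)\}$ is a set, for every formula $\varphi$.
\item[Set induction:] if $\varphi(x)$ holds whenever $\varphi$ holds for all elements of $x$, then $\varphi(x)$ holds for all $x$.
\item[Replacement:] $(\forall x \in a)\, \exists! y\, \varphi(x,y) \to \exists b\, (\forall x \in a)(\exists y \in b)\, \varphi(x,y)$.
\end{description}
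The theory $\IZF$ results from writing $\exists y$ for $\exists! y$ in the last scheme, which is then called Collection.

Definitions by recursion on $\N$ and on $\in$ are available in $\IZFR$, since the approximations which have to be collected in their justification are unique. Moreover, the image of a set under a definable \emph{partial} operation is a set: one first separates the domain, and then applies Replacement.

\subsection{Bar Induction in $\IZFR$}

\begin{defi}
A \emph{spread} over a set $A$ is a set $T$ of finite sequences from $A$ which contains the empty sequence, is closed under initial segments, and contains for every $u \in T$ some immediate extension $u * a$. A \emph{path} through $T$ is an infinite sequence all of whose finite initial segments lie in $T$. By a \emph{decidable bar} we mean a subset $S$ of $T$ such that
\begin{enumerate}
\item[(1)] $u \in S \lor u \notin S$ for every $u \in T$,
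\item[(2)] every node of $T$ extending a node of $S$ lies in $S$,
\item[(3)] every path through $T$ has an initial segment in $S$.
\end{enumerate}
A subset $Q$ of $T$ is \emph{inductive} if it contains each $u \in T$ all of whose immediate extensions in $T$ lie in $Q$. The axiom $\BI$ states that an inductive subset of a spread $T$ which contains a decidable bar is equal to $T$.
\end{defi}

Asking only that $Q$ contains the empty sequence gives an equivalent axiom, as one sees by applying it to the set of nodes all of whose extensions lie in $Q$. Note also that $\BI$ is a theorem of $\ZFC$: starting from a node outside $Q$, one could choose a path which stays outside $Q$ from there on, and hence misses the bar.

\begin{lemm}[$\BI$]\label{recursion}
Let $S$ be a decidable bar in a spread $T$.
\begin{enumerate}
\item Suppose a formula holds on $S$, and holds at $u \notin S$ whenever it holds at all immediate extensions of $u$. Then it holds on $T$.
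\item For definable operations $G$ and $H$ there is a unique function $f$ on $T$ with $f(u) = G(u)$ for $u \in S$ and $f(u) = H(u, f_u)$ for $u \notin S$, where $f_u$ is the restriction of $f$ to the immediate extensions of $u$.
\end{enumerate}
\end{lemm}
\begin{proof}
By Separation the formula in part 1 defines a subset of $T$, and this subset is inductive because $S$ is decidable. For part 2, one shows by part 1 that for every $u$ there is exactly one function on the set of extensions of $u$ satisfying the equations. For $u \in S$ it is the restriction of $G$. For $u \notin S$, the functions belonging to the immediate extensions of $u$ form a set by Replacement. They agree where they overlap, so we can take their union and add the value at $u$.
\end{proof}

\section{Classical set theory without Replacement}

This section contains the part of the argument which will take place \emph{inside} the sheaf model. We reason here in the classical theory $\Z$ with the following axioms: Extensionality, Pairing, Union, Power set, Separation for all formulas, the existence of the least infinite ordinal $\omega$, and the existence of a set which contains $\emptyset$ and is closed under the power set operation.

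\subsection{The cumulative hierarchy}

As usual, an ordinal is a transitive set which is well-ordered by $\in$. By Separation, every nonempty definable class of ordinals has a least element.

\begin{defi}
An ordinal $\xi$ is \emph{attained} if there is a function $\eta \mapsto V_\eta$ on $\xi + 1$ with $V_\eta = \bigcup_{\zeta < \eta} \Pow(V_\zeta)$. We write $W$ for the union of the $V_\xi$ over all attained $\xi$. An attained ordinal $\xi$ is \emph{worldly} if $(V_\xi, \in)$ satisfies $\ZF$. Finally, $W^*$ is the class which equals $V_\xi$ for the least worldly $\xi$ if there is one, and equals $W$ otherwise.
\end{defi}

\begin{lemm}\label{hierarchy}
\begin{enumerate}
\item The attained ordinals are closed under predecessors and successors, and $\omega$ is attained.
\item All axioms of $\ZF$ other than Replacement hold in $W$.
\item For every set $Y$ there is an attained ordinal which exceeds all attained $\xi$ with $V_\xi \subseteq Y$.
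\end{enumerate}
\end{lemm}
\begin{proof}
The closure properties in part 1 are clear. If $I$ contains $\emptyset$ and is closed under power sets, then $V_n \in I$ for all $n \in \omega$. Hence $n \mapsto V_n$ can be separated from $\omega \times I$, and $\omega$ is attained. Part 2 follows, because $W$ is transitive, contains $\omega$, is closed under subsets, pairs, unions and power sets, and has a rank function.

For part 3, observe that $V_\xi \subseteq Y$ implies $\xi \subseteq Y$. So the attained $\xi$ with $V_\xi \subseteq Y$ form a subset $\sigma$ of $\Pow(Y)$, and $\sigma$ is an ordinal. The function $\xi \mapsto V_\xi$ on $\sigma$ is a subset of $\Pow(Y) \times \Pow(Y)$, and $\bigcup_{\xi<\sigma} \Pow(V_\xi)$ is a subset of $\Pow(Y)$. Therefore $\sigma$ is attained.
\end{proof}

\subsection{Descriptions of ordinals}

The next lemma, and the use made of it in Definition \ref{descent}, are a slight variation on the ``definability rule'' of \cite{carneiro26}.

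\begin{lemm}\label{cofinal}
Let $\xi > 0$ be attained and not worldly. Then there is a $\nu < \xi$ with the following property: for every $\eta < \xi$ there is an ordinal $\zeta$ with $\eta \leq \zeta < \xi$ which is definable in $(V_\xi, \in)$ from a parameter $z \subseteq V_\nu$.
\end{lemm}
\begin{proof}
If $\xi$ is a successor, its predecessor is definable in $V_\xi$ as the largest ordinal. If $\xi = \omega$, every ordinal below $\xi$ is definable. In both cases $\nu = 0$ will do.

If $\xi$ is a limit ordinal above $\omega$, the only axiom which can fail in $V_\xi$ is Replacement. So there are $a, e \in V_\xi$ and a function $f$ on $a$, definable in $V_\xi$ from $e$, whose range is not an element of $V_\xi$. The ranks of the values $f(x)$ are then unbounded in $\xi$. The rank of $f(x)$ is definable in $V_\xi$ from the pair $\langle x, e\rangle$, and all these pairs are subsets of a single $V_\nu$ with $\nu < \xi$.
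\end{proof}

\begin{defi}\label{descent}
For $\xi$ as in Lemma \ref{cofinal}, let $\xi(\emptyset)$ be the least $\nu$ with the stated property. Let $\xi(\langle n, z\rangle)$ be the ordinal defined in $V_\xi$ by the $n$th formula with the parameter $z \in V_\xi$, if this formula does define an ordinal. In all other cases $\xi(w)$ is undefined.
\end{defi}

Thus $\xi(w) < \xi$ whenever $\xi(w)$ is defined. For $\xi$ as in the lemma we have
\begin{equation}\label{union}
V_\xi = \bigcup \big\{ \Pow(V_{\xi(w)}) \, : \, w \in \omega \times \Pow(V_{\xi(\emptyset)}) \mbox{ and } \xi(w) \mbox{ is defined} \big\}.
\end{equation}

Now fix a formula $\varphi(x,y,c)$ with a parameter $c$. Write $\rho(x)$ for the least attained $\xi$ such that $(\exists y \in V_\xi)\, \varphi(x,y,c)$, if there is one. We use nested pairs to describe the ordinals which can be reached from the $\rho(x)$.

\begin{defi}\label{value}
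A set $d$ \emph{has value} $\xi$ if there are finite sequences $d_1, \ldots, d_n = d$ and $w_1, \ldots, w_n$ and $\xi_1, \ldots, \xi_n = \xi$, with $n \geq 1$, such that
\[ d_1 = \langle \emptyset, w_1 \rangle, \quad \xi_1 = \rho(w_1), \quad d_{i+1} = \langle d_i, w_{i+1} \rangle, \quad \xi_{i+1} = \xi_i(w_{i+1}). \]
\end{defi}

An ordered pair is nonempty and determines its components, so a set has at most one value. The value of $\langle \emptyset, x\rangle$ is $\rho(x)$. If $d$ has value $\xi$, then the value of $\langle d, w \rangle$ is $\xi(w)$, one being defined precisely when the other is.

\begin{lemm}\label{nodescent}
There is no nonempty set $D$ such that every $d \in D$ has a value and for every $d \in D$ there is a $w$ with $\langle d, w\rangle \in D$.
\end{lemm}
\begin{proof}
Take $d \in D$ with least value. Any $\langle d, w \rangle \in D$ would have a smaller one.
\end{proof}

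\section{Sheaf models}

We return to $\IZFR$ and construct a model of $\Z$. It is a sheaf model over a formal space, which we present in the equivalent form of a Boolean-valued model.

\subsection{The formal space of binary sequences}

\begin{defi}
Let $\PP = 2^\N$. An element $p \in \PP$ is \emph{void} if $p(k) = 1$ for some $k$. We preorder $\PP$ by
\[ q \leq p \quad \Leftrightarrow \quad (p \mbox{ is void} \to q \mbox{ is void}). \]
\end{defi}

One should read $p$ as the assumption that $p$ is the zero sequence. Pointwise maxima give finite meets in $\PP$.

The downwards closed subsets of $\PP$ which contain all void elements form a complete Heyting algebra. Its least element $0$ is the set of void elements, its meets are intersections, and
\[ U \to U' = \{ p \in \PP \, : \, (\forall q \leq p)\, (q \in U \to q \in U') \}. \]
We let $\B$ be the set of those $U$ for which $\lnot\lnot U = U$ in this algebra. These are the opens of the formal space on $\PP$ in which a sieve covers $p$ when $p$ belongs to its double negation. As for any complete Heyting algebra, $\B$ is a complete Boolean algebra with the same least element, meets and implication. We have $0 \neq 1$ in $\B$, because the zero sequence is not void.

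\subsection{Basic properties of the model}

A \emph{name} is a function from a set of names to $\B$. Truth values of atomic formulas are given by the usual recursion:
\begin{eqnarray*}
\tv{a \in b} & = & \bigvee_{y \in \dom(b)} b(y) \land \tv{a = y}, \\
\tv{a = b} & = & \bigwedge_{x \in \dom(a)} \big(a(x) \to \tv{x \in b}\big) \land \bigwedge_{y \in \dom(b)} \big(b(y) \to \tv{y \in a}\big).
\end{eqnarray*}
Connectives are interpreted in $\B$, and quantifiers by meets and joins over all names. The latter exist because $\{ U \in \B : U = \tv{\psi(x)} \mbox{ for some name } x\}$ is a set, by Separation. We write $p \forces \psi$ for $p \in \tv{\psi}$, and $\forces \psi$ for $\tv{\psi} = 1$.

The standard proofs of the laws of equality, of Extensionality and of the formula
\[ \tv{(\forall x \in a)\, \psi(x)} = \bigwedge_{x \in \dom(a)} \big( a(x) \to \tv{\psi(x)} \big) \]
consist of inductions on names and computations in $\B$ (see \cite{bell85,grayson79}). They use neither excluded middle nor Collection in the metatheory. So the sentences forced by $p$ are closed under classical consequence. In addition:
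\begin{enumerate}
\item If $p \forces \psi$ and $q \leq p$, then $q \forces \psi$.
\item $p \forces \psi \to \chi$ iff every $q \leq p$ which forces $\psi$ forces $\chi$.
\item $p \forces \bot$ iff $p$ is void.
\end{enumerate}

For a set $Y$ of names, $\nm{Y}$ will denote the name with domain $Y$ and constant value $1$. Thus $p \forces (\forall x \in \nm{Y})\, \psi(x)$ iff $p \forces \psi(x)$ for every $x \in Y$. The empty set is a name for the empty set. We also put
\[ \op(a,b) = \nm{\{\nm{\{a\}}, \nm{\{a,b\}}\}} \qquad \mbox{and} \qquad \check{n} = \nm{\{\check{m} : m < n\}}, \]
so that $\forces \op(a,b) = \langle a, b \rangle$.

\begin{lemm}\label{zermelo}
For every set $Y$ of names, $\forces \nm{\B^Y} = \Pow(\nm{Y})$. Moreover, every axiom of $\Z$ is forced, and $\forces \omega = \nm{\{\check{n} : n \in \N\}}$.
\end{lemm}
\begin{proof}
Each element of $\B^Y$ is forced to be a subset of $\nm{Y}$. Conversely, for any name $z$ the function $z' \in \B^Y$ with $z'(y) = \tv{y \in z}$ satisfies $\forces z' = z \cap \nm{Y}$. This proves the first assertion.

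Separation for $a$ and $\psi$ is witnessed by the function $x \mapsto a(x) \land \tv{\psi(x)}$ on $\dom(a)$. Power set follows, since $\forces a \subseteq \nm{\dom(a)}$. Pairing is witnessed by $\nm{\{a,b\}}$, and the union of $a$ can be separated from $\nm{\bigcup_{x \in \dom(a)} \dom(x)}$.

The name $\nm{\{\check{n} : n \in \N\}}$ is forced to contain $\emptyset$ and to be closed under successor. By induction on $n$, any $p$ which forces this of a name $a$ forces $\check{n} \in a$. So it is a name for $\omega$. Finally, if $Y_0 = \emptyset$ and $Y_{n+1} = \B^{Y_n}$, then $\nm{\{ \nm{Y_n} : n \in \N \}}$ is forced to contain $\emptyset$ and to be closed under power sets.
\end{proof}

Therefore everything in Section 3 holds in the model. At this point one would normally verify Replacement by collecting names for the ordinals $\rho(x)$. We cannot do so, because these names are not unique. Instead we will compute a bound for the $V_{\rho(x)}$ by a recursion which uses only descriptions of ordinals, and never chooses names for them.

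\subsection{The spread of descriptions}

For the rest of this section we fix a formula $\varphi(x,y,c)$ and a name $c$, so that Definition \ref{value} makes sense in the model.

Consider finite sequences $u = \langle (p_1, w_1), \ldots, (p_n, w_n) \rangle$ in which the $p_i$ belong to $\PP$ and the $w_i$ are names. We write $p(u)$ for the meet of $p_1, \ldots, p_n$, and define a name $d(u)$ by
\[ d(\langle \, \rangle) = \emptyset, \qquad d(u * (q,w)) = \op(d(u), w). \]

\begin{defi}
Such a sequence $u$ is a \emph{node} if for $i = 1, \ldots, n$
\[ p_i \forces d(u \upharpoonright i) \mbox{ has a value}. \]
It is \emph{secured} if $p_i(k) = 1$ for some $i, k \leq n$. If $X$ is a set of names with $\emptyset \in X$, then $T_X$ is the set of nodes all of whose $w_i$ lie in $X$.
\end{defi}

\begin{prop}\label{barred}
$T_X$ is a spread, and its secured nodes form a decidable bar.
\end{prop}
\begin{proof}
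A void $q$ forces everything, so every node $u$ has the extension $u * (q, \emptyset)$ with $q$ constantly $1$. Hence $T_X$ is a spread over $\PP \times X$. Being secured is clearly decidable and inherited by extensions.

Let $(p_i, w_i)_{i \geq 1}$ be a path, and let $u_n$ be its initial segment of length $n$. Define $p \in \PP$ by
\[ p(n) = 1 \quad \Leftrightarrow \quad u_n \mbox{ is secured}. \]
If some $p_i$ is void, then so is $p$. In other words, $p \leq p_i$ for all $i$. Now consider the name $D = \nm{\{ d(u_n) : n \geq 1 \}}$. It is forced that $D$ is nonempty and that for every $d \in D$ there is a $w$ with $\langle d, w \rangle \in D$. Since $p \leq p_n$ for all $n \geq 1$, the element $p$ also forces that every $d \in D$ has a value. By Lemma \ref{nodescent} we get $p \forces \bot$. So $p$ is void, which means that some $u_n$ is secured.
\end{proof}

From now on we assume $\BI$, so that Lemma \ref{recursion} applies to each $T_X$. We imitate equation (\ref{union}) on the level of names. For a set $Y$ of names, put
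\[ L(Y) = \{ \emptyset \} \cup \{ \op(\check{n}, z) \, : \, n \in \N, \ z \in \B^Y \}. \]
By Lemma \ref{zermelo},
\begin{equation}\label{labels}
\forces \ \omega \times \Pow(\nm{Y}) \subseteq \nm{L(Y)}.
\end{equation}
Define a set of names $M_X(u)$ by recursion on $u \in T_X$. If $u$ is secured, then $M_X(u) = \emptyset$. Otherwise:
\begin{eqnarray*}
F_X(u) & = & \bigcup \big\{ M_X(v) \, : \, v = u * (q, \emptyset) \in T_X \big\}, \\
M_X(u) & = & \bigcup \big\{ \B^{M_X(v)} \, : \, v = u * (q, w) \in T_X \mbox{ and } w \in L(F_X(u)) \big\}.
\end{eqnarray*}
The names in $L(F_X(u))$ depend on earlier values of the recursion, and need not belong to $X$. It is in arranging that they do that Replacement is needed for formulas with unbounded quantifiers.

\begin{prop}[$\BI$]\label{closure}
Every set of names is contained in a set of names $X$ with $\emptyset \in X$ such that $L(F_X(u)) \subseteq X$ for all unsecured $u \in T_X$.
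\end{prop}
\begin{proof}
Define the truth value of ``$X$ \emph{suffices} for $u$'' by recursion on $u \in T_X$. If $u$ is secured, it is true. Otherwise it means that $L(F_X(u)) \subseteq X$ and that $X$ suffices for all $u * (q,w) \in T_X$ with $w \in L(F_X(u))$.

We claim that if $X$ suffices for $u$ and $X \subseteq X'$, then $M_{X'}(u) = M_X(u)$. We use induction on $u \in T_X$, the case of secured $u$ being trivial. If $u$ is unsecured, the nodes $u * (q, \emptyset)$ are the same in $T_X$ and $T_{X'}$, and $X$ suffices for them. So $F_{X'}(u) = F_X(u)$ by the induction hypothesis. Since $L(F_X(u)) \subseteq X$, the unions defining $M_X(u)$ and $M_{X'}(u)$ range over the same nodes. As $X$ suffices for these as well, the claim follows.

If $X$ and $X'$ both suffice for $u$, we obtain $M_X(u) = M_{X \cup X'}(u) = M_{X'}(u)$. So there is a definable partial operation $M$ on the class of all nodes, given by
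\[ M(u) = Y \quad \Leftrightarrow \quad \exists X\, \big( u \in T_X \land X \mbox{ suffices for } u \land M_X(u) = Y \big). \]
By Separation and Replacement, every node $u$ determines a set of names
\[ F(u) = \bigcup \big\{ M(v) \, : \, q \in \PP, \ v = u * (q, \emptyset) \mbox{ is a node, and } M(v) \mbox{ is defined} \big\}. \]
Let $X_0$ consist of the given names and $\emptyset$, and put
\[ X_{n+1} = X_n \cup \bigcup_{u \in T_{X_n}} L(F(u)), \qquad X = \bigcup_{n \in \N} X_n. \]

We show by induction that $X$ suffices for every $u \in T_X$. Let $u$ be unsecured, and suppose that $X$ suffices for all its immediate extensions in $T_X$. These include all nodes of the form $u * (q, \emptyset)$, so $F_X(u) = F(u)$. Being a finite sequence, $u$ lies in some $T_{X_n}$. Hence $L(F_X(u)) \subseteq X_{n+1} \subseteq X$, and $X$ suffices for $u$. The proposition follows.
\end{proof}

Write $\Theta(d, Y)$ for the formula: ``if there is no worldly ordinal and $d$ has value $\xi$, then $V_\xi \subseteq Y$''.

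\begin{prop}[$\BI$]\label{bound}
Let $X$ be as in Proposition \ref{closure}. Then for every nonempty $u \in T_X$,
\[ p(u) \forces \Theta\big(d(u), \nm{M_X(u)}\big). \]
\end{prop}
\begin{proof}
We use induction on $u$ and drop the subscript $X$ from $M_X$ and $F_X$. If $u$ is secured, then $p(u)$ is void and there is nothing to prove. So let $u$ be unsecured, and write $p = p(u)$ and $d = d(u)$.

Take $w \in L(F(u))$, and suppose that $q \leq p$ forces that $\langle d, w \rangle$ has a value. Then $v = u * (q,w)$ is a node, and it lies in $T_X$ by the choice of $X$. Since $q \leq p(v)$, the induction hypothesis gives
\[ q \forces \Theta\big(\langle d, w\rangle, \nm{M(v)}\big). \]
We have $\B^{M(v)} \subseteq M(u)$, so $\forces \Pow(\nm{M(v)}) \subseteq \nm{M(u)}$ by Lemma \ref{zermelo}. If $w = \emptyset$, we also have $M(v) \subseteq F(u)$. As $q$ and $w$ were arbitrary, it follows that $p$ forces the following two statements, under the assumption that there is no worldly ordinal:
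\begin{enumerate}
\item[(a)] If $\langle d, \emptyset \rangle$ has value $\nu$, then $V_\nu \subseteq \nm{F(u)}$.
\item[(b)] For all $w \in \nm{L(F(u))}$, if $\langle d, w \rangle$ has value $\zeta$, then $\Pow(V_\zeta) \subseteq \nm{M(u)}$.
\end{enumerate}

It remains to derive $\Theta(d, \nm{M(u)})$ from these, reasoning classically in the model. Assume that there is no worldly ordinal and that $d$ has value $\xi$. If $\xi = 0$, then $V_\xi$ is empty. Otherwise $\xi(\emptyset)$ is defined and is the value of $\langle d, \emptyset\rangle$. By (a) and (\ref{labels}),
\[ \omega \times \Pow(V_{\xi(\emptyset)}) \subseteq \nm{L(F(u))}. \]
So by (b), each set in the union (\ref{union}) is contained in $\nm{M(u)}$, and hence so is $V_\xi$.
\end{proof}

\section{Main results}

We can now interpret classical set theory in $\IZFR + \BI$ and draw the proof-theoretic consequences.

\begin{theo}[Interpretation of $\ZF$]\label{interpretation}
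If a sentence $\psi$ is a theorem of $\ZF$, then $\IZFR + \BI$ proves that the relativisation of $\psi$ to $W^*$ has truth value $1$.
\end{theo}
\begin{proof}
Since the model is sound for classical logic, it is enough to consider the axioms of $\ZF$. If there is a worldly ordinal, they hold in $W^*$ by definition. In view of part 2 of Lemma \ref{hierarchy}, we only have to show that the following is forced: if there is no worldly ordinal, then Collection holds in $W$.

So let $\varphi(x,y,c)$ be the relativisation of some formula to $W$, and let $a$ and $c$ be names. Apply Section 4.3 to $\varphi$ and $c$. Take $X \supseteq \dom(a)$ as in Proposition \ref{closure}, and put
\[ Y = \bigcup \{ M_X(u) \, : \, u \in T_X \mbox{ has length } 1 \}. \]
Suppose $x \in \dom(a)$ and $q$ forces that $\langle \emptyset, x \rangle$ has a value. Then $u = \langle (q,x) \rangle$ lies in $T_X$, and Proposition \ref{bound} gives $q \forces \Theta(\langle \emptyset, x \rangle, \nm{Y})$. Since $\Theta$ holds vacuously of sets without a value, we conclude that
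\[ \forces (\forall x \in a)\, \Theta\big(\langle \emptyset, x \rangle, \nm{Y}\big). \]

Now reason in the model, and assume that there is no worldly ordinal. If $x \in a$ and $\varphi(x,y,c)$ holds for some $y \in W$, then $\langle \emptyset, x\rangle$ has value $\rho(x)$, and therefore $V_{\rho(x)} \subseteq \nm{Y}$. By part 3 of Lemma \ref{hierarchy}, all these ordinals $\rho(x)$ lie below a single attained ordinal $\sigma$. So $V_\sigma$ is an element of $W$ which contains a witness for each such $x$.
\end{proof}

\begin{theo}[Equiconsistency]\label{equiconsistency}
$\IZFR + \BI$ is equiconsistent with $\ZF$.
\end{theo}
\begin{proof}
Theorem \ref{interpretation} turns a contradiction in $\ZF$ into a proof in $\IZFR + \BI$ that $0 = 1$ in $\B$, that is, that the zero sequence is void. Conversely, $\IZFR + \BI$ is a subtheory of $\ZFC$, which is consistent relative to $\ZF$.
\end{proof}

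Both translations of proofs are primitive recursive. So if $\ZF$ is consistent, it does not prove the consistency of $\IZFR + \BI$.

In the next theorem, $\overline{\alpha}n$ is the code of the sequence $\langle \alpha(0), \ldots, \alpha(n-1) \rangle$.

\begin{theo}[Conservativity]\label{conservativity}
Let $R$ be a primitive recursive predicate. Then the sentence
\[ (\forall \alpha \in \N^\N)\, (\exists n \in \N)\, R(\overline{\alpha}n) \]
is provable in $\IZFR + \BI$ iff it is provable in $\ZFC$. In particular, the two theories have the same $\Pi^0_2$ theorems and the same provably recursive functions.
\end{theo}
\begin{proof}
One direction is immediate. Suppose $\ZFC$ proves the sentence. Then so does $\ZF$, as one sees by passing to $L[\alpha]$. We reason in $\IZFR + \BI$ and fix $\alpha \in \N^\N$.

The name $\check{\alpha} = \nm{\{ \op(\check{n}, \check{m}) : \alpha(n) = m \}}$ is forced to be a function $\omega \to \omega$, and hence an element of $W^*$. By Theorem \ref{interpretation} and Lemma \ref{zermelo},
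\[ \bigvee_{n \in \N} \tv{R(\overline{\check{\alpha}}\check{n})} = 1. \]
The recursion equations for primitive recursive functions hold in the model, so by induction these functions take the expected values on the names $\check{n}$. Therefore $\tv{R(\overline{\check{\alpha}}\check{n})}$ is $1$ if $R(\overline{\alpha}n)$ holds, and $0$ if it does not.

Define $p \in \PP$ by $p(n) = 1$ iff $R(\overline{\alpha}n)$. For each $n$, either $p$ is void or $\tv{R(\overline{\check{\alpha}}\check{n})} = 0$. In both cases $p \forces \lnot R(\overline{\check{\alpha}}\check{n})$. Hence $p \forces \bot$, so $p$ is void, and $R(\overline{\alpha}n)$ holds for some $n$.
\end{proof}

Unlike Collection, Bar Induction achieves this without destroying the existence property.

\begin{theo}[Existence Property]\label{existence}
If $\IZFR + \BI$ proves a sentence $\exists x\, \psi(x)$, then there is a formula $\theta(x)$ without other free variables such that
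\[ \IZFR + \BI \vdash \exists! x\, \theta(x) \land \forall x\, (\theta(x) \to \psi(x)). \]
The theory also has the disjunction property and the numerical existence property.
\end{theo}

The proof is an extension of Myhill's and is given in Appendix B.

\begin{rema}
Since $\IZF$ already proves the $\Pi^0_2$ theorems of $\ZFC$ \cite{friedman78}, the axiom $\BI$ is $\Pi^0_2$-conservative over $\IZF$. By Theorem \ref{conservativity}, the same is true over $\IZFR$ precisely when Collection is $\Pi^0_2$-conservative over $\IZFR$.
\end{rema}

\begin{rema}\label{rule}
We have applied $\BI$ only to the spreads $T_X$, and Proposition \ref{barred}, which says that these are barred, is a theorem of $\IZFR$. So it would be enough to close $\IZFR$ under the corresponding rule, with set parameters. For Baire space, rules of this kind are derived in \cite{bergmoerdijk12} by applying the premise to a generic path in a sheaf extension. We have not been able to do this here. The definition of $T_X$ quantifies over all binary sequences and all names, and we see no reason why its nodes should remain nodes in the extension. The strength of $\IZFR$ without $\BI$ therefore remains open.
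\end{rema}

\appendix

\section{Independence of Markov's principle from Bar Induction}

Markov's principle states that a binary sequence which is not the zero sequence takes the value $1$. In this appendix we check that $\BI$ does not imply even the double negation of this principle. The argument is the familiar one for Bar Induction in topological models (compare \cite{fourmanhyland79}). Our metatheory is $\ZFC$, and truth values now refer to the Heyting-valued model of $\IZF$ over the open subsets of Cantor space \cite{grayson79}.

\begin{prop}
The model over Cantor space satisfies $\BI$ and the negation of Markov's principle.
\end{prop}
\begin{proof}
Names can be glued along a finite partition into clopen sets. So, by compactness, an existential statement which holds on a clopen set has a single witness there.

Suppose $\BI$ does not have the whole space as its truth value. Then there are names $T, S, Q, u_0$ and a clopen set $U_0$ on which the hypotheses of $\BI$ and $u_0 \in T$ hold, but with $U_0 \not\subseteq \tv{u_0 \in Q}$. We construct clopen sets $U_0 \supseteq U_1 \supseteq \ldots$ with diameters tending to zero, and names $u_n$, such that $U_n \not\subseteq \tv{u_n \in Q}$ and such that on all of $U_0$ the name $u_{n+1}$ is an immediate extension of $u_n$ in $T$.

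Suppose $U_n$ and $u_n$ are given. As $Q$ is inductive, there are a name $v$ and a point of $U_n$ at which $v$ is an immediate extension of $u_n$ in $T$, but which lies outside $\tv{v \in Q}$. Let $U_{n+1} \subseteq U_n$ be a small clopen neighbourhood of this point on which $v$ is such an extension. Let $u_{n+1}$ be $v$ on $U_{n+1}$, and any immediate extension of $u_n$ in $T$ on $U_0 \setminus U_{n+1}$.

Over $U_0$ the $u_n$ determine a path through $T$. So the point common to all $U_n$ lies in some $\tv{u_n \in S}$. For large $m \geq n$ we then have $U_m \subseteq \tv{u_n \in S}$, and hence $U_m \subseteq \tv{u_m \in S} \cap \tv{u_m \in Q}$. This is a contradiction.

For Markov's principle, fix a point $y$. Let $\gamma$ be the binary sequence in the model whose $k$th term is $1$ exactly at the points which differ from $y$ in coordinate $k$. The truth value of $\exists k\, \gamma(k) = 1$ is the complement of $\{y\}$, which is dense. So $y$ lies outside the truth value of Markov's principle. Since $y$ was arbitrary, that truth value is empty.
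\end{proof}

\section{The existence property}

Here we prove Theorem \ref{existence}. We use the version of Kleene's slash due to Friedman \cite{friedman73b} and Myhill \cite{myhill73}. The only new point is Lemma \ref{slashBI}. We reason in $\ZFC$ about one given derivation in $\IZFR + \BI$.

We first replace the set existence axioms by function symbols $f$ with axioms
\[ \forall \vec{x}\, \forall y\, \big( y \in f(\vec{x}) \leftrightarrow \theta_f(\vec{x}, y) \big), \]
where $\theta_f$ contains no function symbols. There are symbols for the empty set, pairs, unions and power sets, and one for each instance of Separation in the derivation. For each instance of Replacement in the derivation there is a symbol whose formula $\theta_f$ is
\[ (\exists z \in x)\, \big( \varphi(z,y) \land \forall y'\, (\varphi(z,y') \to y' = y) \big). \]
There is also a constant $\N$, with the axiom that its elements are precisely $\emptyset$ and the sets $\bigcup\{z, \{z,z\}\}$ with $z \in \N$. Let $\Gamma$ be the finite theory consisting of these axioms, Extensionality, $\BI$, and the instances of Set induction in the derivation. Then $\Gamma$ proves the conclusion of the derivation, and $\Gamma$ is contained in a definitional extension of $\IZFR + \BI$.

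\begin{defi}
The class $\mathcal{G}$ is defined by recursion. Its elements are the pairs $a = (a^\circ, \ext(a))$, where $a^\circ$ is a closed term up to provable equality in $\Gamma$, and $\ext(a)$ is a subset of $\mathcal{G}$ such that $\Gamma \vdash b^\circ \in a^\circ$ for all $b \in \ext(a)$.
\end{defi}

For a sentence $\psi$ with parameters in $\mathcal{G}$, let $\psi^\circ$ be the result of replacing each parameter $a$ by $a^\circ$. We define $\sla \psi$ (``$\psi$ is slashed'') as follows, with $\bot$ never being slashed:
\begin{eqnarray*}
\sla a \in b & \Leftrightarrow & a \in \ext(b), \\
\sla a = b & \Leftrightarrow & a = b, \\
\sla \psi \land \chi & \Leftrightarrow & \sla \psi \mbox{ and } \sla \chi, \\
\sla \psi \lor \chi & \Leftrightarrow & \sla \psi \mbox{ or } \sla \chi, \\
\sla \psi \to \chi & \Leftrightarrow & (\sla \psi \mbox{ implies } \sla \chi) \mbox{ and } \Gamma \vdash \psi^\circ \to \chi^\circ, \\
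\sla \exists x\, \psi(x) & \Leftrightarrow & \sla \psi(a) \mbox{ for some } a \in \mathcal{G}, \\
\sla \forall x\, \psi(x) & \Leftrightarrow & (\sla \psi(a) \mbox{ for all } a \in \mathcal{G}) \mbox{ and } \Gamma \vdash \forall x\, \psi^\circ(x).
\end{eqnarray*}
By induction on $\psi$, if $\sla \psi$ then $\Gamma \vdash \psi^\circ$.

A function symbol $f$ is interpreted in $\mathcal{G}$ by
\[ f(\vec{a}) = \big( f(\vec{a}^{\,\circ}), \ \{ b \in \mathcal{G} \, : \, \sla \theta_f(\vec{a}, b) \} \big). \]
The second component is always a set. For power sets this is because $\sla b \subseteq a$ implies $\ext(b) \subseteq \ext(a)$, and there are only countably many terms. For Replacement it is because each element of $\ext(a)$ contributes at most one $b$. The other cases are obvious. The constant $\N$ is interpreted by letting $\ext(\N)$ be the set of interpretations of the numerals. With these interpretations, the usual induction on derivations shows that slashed sentences are closed under intuitionistic consequence.

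\begin{lemm}
Every axiom of $\Gamma$ other than $\BI$ is slashed.
\end{lemm}
\begin{proof}
For the axioms governing the function symbols and $\N$ this holds by construction. If $\sla \forall z\, (z \in a \leftrightarrow z \in b)$, then $\ext(a) = \ext(b)$ and $\Gamma \vdash a^\circ = b^\circ$, so $a = b$. This gives Extensionality. If the premise of an instance of Set induction for $\psi$ is slashed, then $\Gamma \vdash \forall x\, \psi^\circ(x)$, and $\sla \psi(a)$ follows for all $a$ by induction on $\mathcal{G}$.
\end{proof}

\begin{lemm}\label{slashBI}
$\BI$ is slashed.
\end{lemm}
\begin{proof}
Suppose the hypotheses of $\BI$ are slashed for $T, S, Q \in \mathcal{G}$. Then they are provable for $T^\circ, S^\circ, Q^\circ$, and so $\Gamma \vdash T^\circ \subseteq Q^\circ$. It remains to show that $\ext(T) \subseteq \ext(Q)$. Call $u$ \emph{bad} if it belongs to $\ext(T)$ but not to $\ext(Q)$.

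Let $u$ be bad. Since $u \in S \lor u \notin S$ and $S \subseteq Q$ are slashed, $u \notin S$ is slashed. Since the inductiveness of $Q$ is slashed, the sentence ``all immediate extensions of $u$ in $T$ lie in $Q$'' is not slashed. The provability conditions in the clauses for this sentence all hold, because $\Gamma \vdash T^\circ \subseteq Q^\circ$. So there must be a bad $v$ for which ``$v$ is an immediate extension of $u$'' is slashed.

If there were a bad element, we would therefore obtain an infinite sequence of closed terms $t_0, t_1, \ldots$ such that $\Gamma$ proves, for each $n$, that $t_n \in T^\circ \setminus S^\circ$ and that $t_{n+1}$ is an immediate extension of $t_n$. Now $\Gamma$ is a finite set of theorems of a definitional extension of $\ZFC$. By reflection it has a model $V_\delta$, with $\delta$ a limit ordinal above $\omega$. The values of the $t_n$ in $V_\delta$ determine a path through the value of $T^\circ$ which misses the value of $S^\circ$. This path is an element of $V_\delta$, contradicting the fact that $\Gamma$ proves $S^\circ$ to be a bar.
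\end{proof}

It follows that the conclusion of the given derivation is slashed. If it is $\exists x\, \psi(x)$, then $\Gamma \vdash \psi(t)$ for some closed term $t$, and we let $\theta(x)$ be the translation of $x = t$ into the language of set theory. If it is a disjunction, then one of the disjuncts is slashed, and hence provable. If it has the form $(\exists x \in \N)\, \psi(x)$, then the witness belongs to $\ext(\N)$, and is therefore a numeral. This proves Theorem \ref{existence}.

\end{document}
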